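\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GC}{\mathsf{GC}}
\newcommand{\GHW}{\textsl{GHW}}
\newcommand{\SW}{\textsl{SW}}
\newcommand{\CL}{\textsl{CL}}
\newcommand{\HOM}{\mathsf{HOM}}
\newcommand{\ghw}{\operatorname{ghw}}
\newcommand{\mw}{\operatorname{mw}}
\newcommand{\bag}{\textit{bag}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\claim}[1]{\medskip\noindent\emph{Claim #1:}\ }
\newcommand{\claimproof}[1]{\smallskip\noindent\emph{Proof of Claim #1:}\ }
\newcommand{\claimqed}[1]{\hfill$\square_{\textit{Claim #1}}$\par\medskip}
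\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{Counting Homomorphisms Beyond Generalised Hypertree Width:\\
The Reach of the Logic $\GC^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheidt and Schweikardt (2023) proved that equivalence of hypergraphs in the
guarded counting logic $\GC^k$ is the same as homomorphism
indistinguishability over the class $\GHW_k$ of hypergraphs of generalised
hypertree width at most $k$.

We extend their theorem to a class $\SW_k\supseteq\GHW_k$, defined by a
non-monotone way of assembling a hypergraph. For every $k\geq2$ this class
contains a hypergraph of width at least $\max\{k+1,\,3k-12\}$. The factor $3$
is optimal: every hypergraph whose homomorphism counts are determined by
$\GC^k$ has width at most $3k-1$, and width $1$ if $k=1$.

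Hence $\GHW_k$ is homomorphism distinguishing closed if, and only if, $k=1$.
This is in contrast to graphs of tree-width at most $k$, which are closed for
every $k$ (Neuen, 2023). Our examples also show that the factor $3$ between
marshal width and generalised hypertree width, due to Adler, Gottlob and Grohe
(2007), cannot be improved.
\end{abstract}

\tableofcontents

\section{Introduction}

The numbers of homomorphisms from a class $\mathcal C$ of patterns into a graph
$H$ record some of the structure of $H$. Two graphs for which all these numbers
agree are \emph{homomorphism indistinguishable over $\mathcal C$}. If every
graph is admitted as a pattern, this relation is isomorphism \cite{Lovasz}. For
the patterns of tree-width at most $k$ it is equivalence in the counting logic
$C^{k+1}$ \cite{Dvorak}, and thus indistinguishability by the $k$-dimensional
Weisfeiler--Leman algorithm \cite{CFI,DGR}.

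After B\"oker \cite{Boeker} had treated Berge-acyclic patterns, Scheidt and
Schweikardt \cite{SS23} obtained a counterpart of this result for hypergraphs.
Their logic $\GC^k$ has $k$ variables for edges and any number of variables for
vertices, each of which must be guarded by an edge variable. They showed that
$\GC^k$-equivalence is homomorphism indistinguishability over the class
$\GHW_k$ of hypergraphs of generalised hypertree width at most $k$. Scheidt
\cite{Scheidt} proved a version for strict hypertree depth. For relational
structures, a colour refinement algorithm matching width $1$ was found in
\cite{SS25}, and Aivasiliotis, Chen, G\"obel, Lanzinger, Roth and Schneider
\cite{ACGLRS} recently gave an algorithm $k$-RCR matching width $k$, for every
$k$.

Such a theorem names patterns whose counts are determined by a logic. It leaves
open whether there are others. Following Roberson \cite{Roberson}, a class is
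\emph{homomorphism distinguishing closed} if its counts determine the counts of
no pattern outside the class. Neuen \cite{Neuen} proved that the graphs of
tree-width at most $k$ are closed, so Dvo\v{r}\'ak's theorem \cite{Dvorak}
cannot be extended to any further pattern. The same holds for bounded
tree-depth \cite{FSS} and for bounded depth tree-width \cite{AF}. To our
knowledge, the question has not been answered for $\GHW_k$.

We show that the answer for hypergraphs is different. Let $\CL_k$ be the class
of all hypergraphs whose homomorphism counts are determined by $\GC^k$. We
define a class $\SW_k$ of \emph{$k$-sweepable} hypergraphs and prove
\[
  \GHW_k\ \subseteq\ \SW_k\ \subseteq\ \CL_k\ \subseteq\ \GHW_{3k-1}.
\]
The first three classes coincide for $k=1$. For every $k\geq2$, the class
$\SW_k$ contains a hypergraph of width at least $\max\{k+1,\,3k-12\}$. So the
theorem of \cite{SS23} holds for a strictly larger class of patterns whenever
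$k\geq2$, and the largest width of a pattern counted by $\GC^k$ is $3k-O(1)$.
We do not determine the additive constant, nor do we give an exact description
of $\CL_k$ for $k\geq2$.

Sections~\ref{sec:prelim} and~\ref{sec:closure} fix notation and recall the
theorem of \cite{SS23}. In Section~\ref{sec:sweeps} we define sweeps. A tree
decomposition assembles a hypergraph by adding pieces while keeping the
boundary covered by $k$ edges. A sweep may also take pieces away again.

Section~\ref{sec:count} shows that this freedom is harmless for counting. The
count for the part that remains after removing a piece need not be determined
by the logic, so we do not try to compute it. We map the assembled part into
$H$ and the rest into $H'$, and couple the two maps along the boundary. The
resulting number is unchanged by every step of a sweep, in either direction.
The coupling is a hypergraph version of the fractional isomorphisms known from
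the Sherali--Adams hierarchy \cite{AM,DGR}.

In Section~\ref{sec:lower} we construct sweepable hypergraphs of large width.
That non-monotone play can help in the robber and marshals game of Gottlob,
Leone and Scarcello \cite{GLS} was discovered by Adler \cite{Adler}. Adler,
Gottlob and Grohe \cite{AGG} bounded the gain by a factor of $3$. Our
construction attains this factor, with a strategy of the restricted kind that
Section~\ref{sec:count} needs.

Section~\ref{sec:upper} proves the upper bound. It combines the construction of
Cai, F\"urer and Immerman \cite{CFI}, used as in \cite{Roberson,Neuen}, with a
sharpening of the separator argument of \cite{AGG}. The main theorem is
assembled in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We let $[n]:=\{1,\dots,n\}$. The intervals $[a,b]$ and $(a,b)$ consist of
integers. Throughout, $k$ is a positive integer.

\subsection{Hypergraphs}

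As in \cite{SS23}, a \emph{hypergraph} $F$ has a finite set $V(F)$ of vertices
and a finite set $E(F)$ of edges. Each edge has a set of vertices, and each
vertex belongs to some edge. Different edges may have the same vertices; if
this does not happen, $F$ is \emph{simple}. We use the same symbol for an edge
and its set of vertices.

For $S\subseteq E(F)$ let $V(S)$ be the union of the edges in $S$. The
\emph{boundary} of $S$ is
\[
  \partial S\ :=\ V(S)\cap V(E(F)\setminus S).
\]
A set of vertices is \emph{$k$-covered} if it lies in the union of at most $k$
edges. Only the empty set is $0$-covered.

\subsection{Generalised Hypertree Decompositions}

A \emph{tree decomposition} of $F$ consists of a tree $T$ and sets
$\bag(u)\subseteq V(F)$ for the nodes $u$ of $T$, such that every edge lies in
some bag and, for every vertex $v$, the nodes whose bags contain $v$ form a
subtree $T_v$. By the Helly property of subtrees, a set of vertices any two of
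which share an edge lies in some bag.

The \emph{generalised hypertree width} $\ghw(F)$, or \emph{width} for short, is
the least $k\geq1$ such that $F$ has a tree decomposition with $k$-covered
bags. We let $\GHW_k:=\{F:\ghw(F)\leq k\}$. The decompositions in \cite{SS23}
are also required to be complete. This gives the same class, because we can
attach a leaf with bag $e$ and cover $\{e\}$ for each edge $e$.

\subsection{Homomorphisms}

An \emph{incidence homomorphism} from $F$ to $H$ is a pair of maps
$\psi_V:V(F)\to V(H)$ and $\psi_E:E(F)\to E(H)$ with
$\psi_V(e)\subseteq\psi_E(e)$ for all $e\in E(F)$. These are the homomorphisms
between the incidence graphs. It is a \emph{hypergraph homomorphism} if
$\psi_V(e)=\psi_E(e)$, as sets of vertices, for all $e$.

All our results hold for both notions. Fix one of them, call it
\emph{homomorphism}, and let $\hom(F,H)$ be the number of homomorphisms from
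$F$ to $H$. For $U\subseteq V(H)$ let $\mu_H(U)$ be the number of edges of $H$
that contain $U$ (first notion) or have vertex set $U$ (second notion). Then
\[
  \hom(F,H)\ =\sum_{x:V(F)\to V(H)}\ \prod_{e\in E(F)}\mu_H(x(e)).
\]

\section{Homomorphism Indistinguishability}\label{sec:closure}

For a class $\mathcal C$ of hypergraphs, $\HOM_{\mathcal C}(H)$ is the function
$F\mapsto\hom(F,H)$ on $\mathcal C$. We write $H\equiv_{\GC^k}H'$ if the
incidence graphs of $H$ and $H'$ satisfy the same $\GC^k$-sentences. The logic
enters our proofs only through the following result, so we refer to
\cite[Section~6]{SS23} for its syntax.

\begin{theorem}[{\cite[Theorems 3.1 and 10.1]{SS23}}]\label{thm:SS}
For either notion of homomorphism and all hypergraphs $H,H'$,
\[
  H\equiv_{\GC^k}H'\quad\iff\quad\HOM_{\GHW_k}(H)=\HOM_{\GHW_k}(H').
\]
\end{theorem}

\begin{definition}
$\CL_k$ is the class of all hypergraphs $F$ such that $H\equiv_{\GC^k}H'$
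implies $\hom(F,H)=\hom(F,H')$, for all hypergraphs $H,H'$.
\end{definition}

Thus $\CL_k$ is the largest class that can take the place of $\GHW_k$ in
Theorem~\ref{thm:SS}. In Roberson's terminology it is the homomorphism
distinguishing closure of $\GHW_k$, and $\GHW_k$ is closed if $\CL_k=\GHW_k$.

\section{Sweeps and the Class $\SW_k$}\label{sec:sweeps}

\begin{definition}\label{def:sweep}
Let $F$ be a hypergraph and $D\subseteq E(F)$. A \emph{$k$-sweep of $D$} is a
sequence $\emptyset=S_0,S_1,\dots,S_m=D$ of subsets of $D$ such that for all
$t\in[m]$
\begin{enumerate}[(1)]
\item one of $S_{t-1}$ and $S_t$ contains the other, and
\item $\partial D\cup\partial S_{t-1}\cup\partial S_t$ is $k$-covered in $F$.
\end{enumerate}
The symmetric differences $S_{t-1}\triangle S_t$ are the \emph{pieces} of the
sweep.

The \emph{$k$-sweepable} subsets of $E(F)$ are defined inductively. Every set
consisting of one edge is $k$-sweepable, and so is every set that has a
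$k$-sweep with $k$-sweepable pieces. We let $\SW_k$ be the class of all $F$ for
which $E(F)$ is $k$-sweepable.
\end{definition}

Tree decompositions give sweeps that only add pieces.

\begin{lemma}\label{lem:ghwsw}
$\GHW_k\subseteq\SW_k$.
\end{lemma}

\begin{proof}
Root a tree decomposition with $k$-covered bags, and assign each edge to a node
whose bag contains it. Let $D_u$ be the set of edges assigned to $u$ or its
descendants. It is partitioned into the sets $D_{u'}$ for the children $u'$ of
$u$ and the single edges assigned to $u$. The boundary of each part lies in
$\bag(u)$, and hence so does the boundary of each union of parts. Adding the
parts one at a time is therefore a $k$-sweep of $D_u$. By induction from the
leaves, every $D_u$ is $k$-sweepable.
\end{proof}

Our examples need no recursion, but they do remove edges. A \emph{flat
$k$-sweep} of $F$ is a sequence $\emptyset=S_0,\dots,S_m=E(F)$ for which all the
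sets
\begin{equation}\label{eq:flat}
  X_t\ :=\ \partial S_{t-1}\cup V(S_{t-1}\triangle S_t),\qquad t\in[m],
\end{equation}
are $k$-covered.

\begin{lemma}\label{lem:flat}
If $F$ has a flat $k$-sweep, then $F\in\SW_k$.
\end{lemma}

\begin{proof}
Pass from $S_{t-1}$ to $S_t$ by adding or removing one edge at a time. Changing
an edge $e$ affects the boundary only at vertices of $e$. So all boundaries met
on the way lie in $X_t$.
\end{proof}

\section{Relating $\SW_k$ to $\GHW_k$}\label{sec:count}

In this section we prove that the additional patterns in $\SW_k$ distinguish no
additional pairs of hypergraphs.

\begin{theorem}\label{thm:count}
For all hypergraphs $H,H'$,
\[
  \HOM_{\GHW_k}(H)=\HOM_{\GHW_k}(H')\quad\iff\quad
  \HOM_{\SW_k}(H)=\HOM_{\SW_k}(H').
\]
\end{theorem}

The direction ``$\Longleftarrow$'' is Lemma~\ref{lem:ghwsw}. For the rest of the
section we fix $H,H'$ with $\HOM_{\GHW_k}(H)=\HOM_{\GHW_k}(H')$.

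\subsection{Types and a Coupling}

For a finite set $Y$ let $\Omega_Y$ be the disjoint union of the set of maps
$Y\to V(H)$ and the set of maps $Y\to V(H')$. In particular, $\Omega_\emptyset$
has two elements. An extension of $x\in\Omega_Y$ always maps into the same
hypergraph as $x$, and $\mu$ stands for $\mu_H$ or $\mu_{H'}$ accordingly. For a
set $S$ of edges of some hypergraph we put
\[
  \hom_S(x)\ :=\ \sum_{\tilde x}\ \prod_{e\in S}\mu(\tilde x(e)),
\]
where $\tilde x$ ranges over the extensions of $x$ to $Y\cup V(S)$. This number
depends only on the restriction of $x$ to $Y\cap V(S)$. For a hypergraph $G$ we
abbreviate $\hom_{E(G)}$ to $\hom_G$.

Let $\cP_Y$ be the class of hypergraphs $G$ that have a tree decomposition with
$k$-covered bags, one of which contains $Y$. So $\cP_\emptyset=\GHW_k$. Call
$x\in\Omega_Y$ \emph{live} if $\hom_G(x)>0$ for some $G\in\cP_Y$. Two live maps
$x,x'\in\Omega_Y$ have the \emph{same type} if $\hom_G(x)=\hom_G(x')$ for all
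$G\in\cP_Y$. The equivalence classes are the \emph{types on $Y$}; a map that is
not live has no type. The two elements of $\Omega_\emptyset$ are live, as the
empty hypergraph shows, and they have the same type by assumption.

\begin{lemma}\label{lem:types}
Let $\tau$ be a type on $Y$, and let $Z\subseteq Y$.
\begin{enumerate}[(a)]
\item $\tau$ contains the same number $N(\tau)\geq1$ of maps into $H$ and of
maps into $H'$.
\item The restrictions to $Z$ of the members of $\tau$ all belong to one type
$\sigma$. Each member of $\sigma$ has exactly $N(\tau)/N(\sigma)$ extensions in
$\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA_Y$ be the real vector space of functions on $\Omega_Y$ spanned by the
$\hom_G$ with $G\in\cP_Y$. Its members are constant on types and vanish on maps
that are not live.

Take $G_1\in\cP_Z$ and $G_2\in\cP_Y$, renamed so that they share exactly the
vertices in $Z$ and share no edge. Their union $G$ is in $\cP_Y$: join the two
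decompositions at the bags containing $Z$ and $Y$. Moreover,
$\hom_G(x)=\hom_{G_1}(x|_Z)\hom_{G_2}(x)$. Hence
\begin{equation}\label{eq:module}
  a\in\cA_Z,\ b\in\cA_Y\quad\Longrightarrow\quad
  \big(x\mapsto a(x|_Z)\,b(x)\big)\in\cA_Y .
\end{equation}
In particular, $\cA_Y$ is closed under products.

We now obtain the indicator function $1_\tau$ by interpolation, as in
\cite{Dvorak,SS23}. Choose $a\in\cA_Y$ that equals $1$ on $\tau$. For every
other type $\tau'$ choose $b\in\cA_Y$ with $b(\tau)\neq b(\tau')$. The function
$(ab-b(\tau')a)/(b(\tau)-b(\tau'))$ is in $\cA_Y$, equals $1$ on $\tau$ and
vanishes on $\tau'$. The product of $a$ and all these functions is $1_\tau$, so
$1_\tau\in\cA_Y$.

Since $\cP_Y\subseteq\cP_Z$, summing over all extensions from $Z$ to $Y$ maps
$\cA_Y$ into $\cA_Z$. So the number of extensions in $\tau$ of a map
$z\in\Omega_Z$ is a function in $\cA_Z$. For $Z=\emptyset$ this proves (a). In
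general it shows that the restrictions of members of $\tau$ are live, and that
the number of extensions in $\tau$ is constant on each type on $Z$. Finally,
\eqref{eq:module} with $b=1_\tau$ shows that $a(x|_Z)$ is the same for all
$x\in\tau$, for each $a\in\cA_Z$. So the restrictions lie in one type, and (b)
follows.
\end{proof}

For $x:Y\to V(H)$ and $x':Y\to V(H')$ define
\[
  K_Y(x,x')\ :=\ \begin{cases}
    1/N(\tau)&\text{if $x$ and $x'$ belong to the same type $\tau$,}\\
    0&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:types}(b), for $Z\subseteq Y$, every \emph{live} $x:Y\to V(H)$
and every $z':Z\to V(H')$ we have
\begin{equation}\label{eq:marginal}
  \sum_{x'\text{ extends }z'}K_Y(x,x')\ =\ K_Z(x|_Z,z').
\end{equation}
The same holds with the roles of $H$ and $H'$ exchanged.

\subsection{Proof of Theorem~\ref{thm:count}}

Fix $F\in\SW_k$. Let $Y\subseteq V(F)$ and $x\in\Omega_Y$. We say that $x$
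\emph{fits} an edge $g$ of $F$ if $\hom_{\{g\}}(x)>0$. This depends only on
$x|_{g\cap Y}$, and it is inherited by restrictions of $x$. We use three facts.
\begin{enumerate}[(F1)]
\item If $\hom_S(x)>0$, then $x$ fits every edge in $S$.
\item Maps of the same type fit the same edges.
\item If $Y$ is $k$-covered and $x$ fits every edge of $F$, then $x$ is live.
\end{enumerate}
Fact (F1) is immediate. Fact (F2) follows from Lemma~\ref{lem:types}(b), because
the hypergraph with the single edge $g$ is in $\cP_{g\cap Y}$. For (F3), take at
most $k$ edges that cover $Y$, and rename their vertices outside $Y$ so that the
edges meet only inside $Y$. The resulting hypergraph $G$ is in $\cP_Y$, and
$\hom_G(x)$ is the product of the positive numbers $\hom_{\{g\}}(x)$.

\begin{lemma}\label{lem:hybrid}
Let $D\subseteq E(F)$ be $k$-sweepable. Suppose that $x_0:\partial D\to V(H)$
and $x_0':\partial D\to V(H')$ have the same type and fit every edge of $F$
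outside $D$. Then $\hom_D(x_0)=\hom_D(x_0')$.
\end{lemma}

\begin{proof}
We use induction along Definition~\ref{def:sweep}. If $D$ consists of one edge,
it forms a hypergraph in $\cP_{\partial D}$, and we are done. Otherwise, let
$S_0,\dots,S_m$ be a $k$-sweep of $D$ whose pieces satisfy the lemma. For
$S\subseteq D$ and $\partial D\cup\partial S\subseteq Y\subseteq V(D)$ let
\[
  \Phi(S,Y)\ :=\ \sum_{x,x'}K_Y(x,x')\,\hom_S(x)\,\hom_{D\setminus S}(x'),
\]
where $x$ and $x'$ range over the extensions to $Y$ of $x_0$ and $x_0'$,
respectively. Put $\Phi(S):=\Phi(S,\partial D\cup\partial S)$. With
$\kappa:=K_{\partial D}(x_0,x_0')>0$ we have
\[
  \Phi(\emptyset)=\kappa\cdot\hom_D(x_0')\qquad\text{and}\qquad
  \Phi(D)=\kappa\cdot\hom_D(x_0).
\]
So it suffices to show that $\Phi$ is constant along the sweep.

\claim{1} If $Y$ is $k$-covered, then $\Phi(S,Y)=\Phi(S)$.

\claimproof{1}
Let $v\in Y\setminus(\partial D\cup\partial S)$ and $Z:=Y\setminus\{v\}$. It is
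enough to show $\Phi(S,Y)=\Phi(S,Z)$. The edges containing $v$ lie all in $S$ or
all in $D\setminus S$. The two cases are symmetric, so assume the first. Then
$\hom_{D\setminus S}(x')=\hom_{D\setminus S}(x'|_Z)$, and for a map $z$ on $Z$
the number $\hom_S(z)$ is the sum of $\hom_S(x)$ over the extensions $x$ of $z$
to $Y$. Therefore
\begin{align*}
  \Phi(S,Y)&=\sum_{x,z'}\Big(\sum_{x'\text{ extends }z'}K_Y(x,x')\Big)
     \hom_S(x)\hom_{D\setminus S}(z'),\\
  \Phi(S,Z)&=\sum_{x,z'}K_Z(x|_Z,z')\,\hom_S(x)\hom_{D\setminus S}(z'),
\end{align*}
where $x$ extends $x_0$ to $Y$ and $z'$ extends $x_0'$ to $Z$. The terms with
live $x$ agree by \eqref{eq:marginal}, and the other terms of the first sum
vanish.

Consider a non-zero term of the second sum. By (F1), $x$ fits the edges in $S$,
and $z'$ fits those in $D\setminus S$. By (F2), $x|_Z$ also fits the latter, and
so does $x$, because they avoid $v$. An edge outside $D$ meets $Y$ only in
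$\partial D$, so $x$ fits it because $x_0$ does. By (F3), $x$ is live. Hence the
two sums are equal.
\claimqed{1}

\claim{2} Let $S\subseteq S'$ be consecutive sets of the sweep, in either order,
and let $Y:=\partial D\cup\partial S\cup\partial S'$. Then
$\Phi(S,Y)=\Phi(S',Y)$.

\claimproof{2}
Let $C:=S'\setminus S$ be the piece. A vertex of $\partial C$ lies in
$\partial S\cup\partial S'$, and a vertex all of whose edges are in $C$ does not
lie in $Y$. Hence $Y\cap V(C)=\partial C$. It follows that
\[
  \hom_{S'}(x)=\hom_S(x)\hom_C(x),\qquad
  \hom_{D\setminus S}(x')=\hom_C(x')\hom_{D\setminus S'}(x'),
\]
and so
\[
  \Phi(S',Y)-\Phi(S,Y)=\sum_{x,x'}K_Y(x,x')\hom_S(x)\hom_{D\setminus S'}(x')
  \big(\hom_C(x)-\hom_C(x')\big).
\]
Suppose that the first three factors of a term are non-zero. Then $x$ and $x'$
have the same type. By (F1), (F2) and the assumption on $x_0$, both fit every
edge outside $C$. Their restrictions to $\partial C$ also have the same type and
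fit these edges. The induction hypothesis gives $\hom_C(x)=\hom_C(x')$, so the
term vanishes.
\claimqed{2}

The set $Y$ in Claim~2 is $k$-covered by the definition of a sweep. The two
claims together give $\Phi(S_{t-1})=\Phi(S_t)$ for all $t\in[m]$.
\end{proof}

Applying Lemma~\ref{lem:hybrid} to $D=E(F)$ and the two empty maps yields
$\hom(F,H)=\hom(F,H')$. This proves Theorem~\ref{thm:count}.\qed

\begin{remark}
The proof applies unchanged to relational structures in which every element
occurs in a tuple. Regard each tuple of each relation as an edge $e$, and replace
$\mu(x(e))$ by $1$ or $0$ according to whether $x$ maps the tuple into the
corresponding relation. By the main theorem of \cite{ACGLRS}, the algorithm
$k$-RCR therefore determines the homomorphism counts of every such structure
whose hypergraph is in $\SW_k$.
\end{remark}

\section{Sweepable Hypergraphs of Large Width}\label{sec:lower}

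\begin{theorem}\label{thm:lower}
For every $k\geq2$ there is a simple hypergraph $F$ that has a flat $k$-sweep
and satisfies $\ghw(F)\geq\max\{k+1,\,3k-12\}$.
\end{theorem}

The two bounds come from two constructions, given in
Sections~\ref{sec:pentagon} and~\ref{sec:wires}. Both are easier to describe if
we can control which edges may be used in covers. Adler's examples \cite{Adler}
rest on a simulation with a similar purpose.

\subsection{Weighted Covers}

A \emph{scheme} is a hypergraph $B$ in which each edge is declared
\emph{light}, \emph{heavy} or \emph{plain}, together with an integer $s\geq1$.
Light edges have weight $1$ and heavy edges have weight $s$. The \emph{weight} of
$X\subseteq V(B)$ is the least total weight of a set of light and heavy edges
covering $X$, or $\infty$ if there is no such set.

\begin{lemma}\label{lem:blowup}
Let $B$ be a scheme and $w\geq1$ an integer. Suppose that
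\begin{enumerate}[(i)]
\item there is a sequence $\emptyset=S_0,\dots,S_m=E(B)$ for which all the sets
\eqref{eq:flat} have weight at most $k$, and
\item every tree decomposition of $B$ has a bag of weight greater than $w$.
\end{enumerate}
Then there is a simple hypergraph $F$ with a flat $k$-sweep and $\ghw(F)>w$.
\end{lemma}

\begin{proof}
Let $M:=2w+1$, and write $X^*:=X\times[s]\times[M]$ for $X\subseteq V(B)$. The
vertex set of $F$ is $V(B)^*$. Each edge $e$ of $B$ \emph{contributes} all
two-element subsets of $e^*$. If $e$ is light, it also contributes $e^*$. If $e$
is heavy, it also contributes the $s$ sets $e\times\{i\}\times[M]$ for $i\in[s]$,
and we call $i$ the \emph{layer} of such a set. The edges of $F$ are the
contributed sets, each taken once. For each edge $g$ of $F$ fix an edge $o(g)$ of
$B$ that contributes it.

For $S\subseteq E(B)$, the boundary of $o^{-1}(S)$ lies in $(\partial S)^*$, and
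its edges lie in $V(S)^*$. If $X$ has weight at most $k$, then $X^*$ is
$k$-covered. So the sets $o^{-1}(S_t)$ form a flat $k$-sweep of $F$.

Suppose that $F$ has a tree decomposition with $w$-covered bags. Put
$\bag_0(u):=\{v\in V(B):\{v\}^*\subseteq\bag(u)\}$. Each $e^*$ lies in some bag by
the Helly property, and intersections of subtrees are connected. So $\bag_0$
defines a tree decomposition of $B$.

Let $W$ be a set of at most $w$ edges covering $\bag(u)$. Discard its two-element
edges; they cover fewer than $M$ vertices. Among the remaining edges, let $\ell$
be the number of those $g$ with $o(g)$ light. The others have layers. Choose a
layer $i$ that occurs least often, say $h$ times, so that $\ell+sh\leq w$. For
each $v\in\bag_0(u)$, some vertex of $\{v\}\times\{i\}\times[M]$ lies in one of
these $\ell+h$ edges $g$, and then $v\in o(g)$. Hence every $\bag_0(u)$ has weight
at most $w$, which contradicts (ii).
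\end{proof}

\subsection{A Pentagon}\label{sec:pentagon}

\begin{lemma}\label{lem:pentagon}
For every $k\geq2$ there is a simple hypergraph with a flat $k$-sweep and width
at least $k+1$.
\end{lemma}

\begin{proof}
Take the pentagon with sides $12,23,34,45,51$. The following sequence of sets of
sides removes the side $34$ in its third step. The last column shows the set
\eqref{eq:flat}, written as a union $A_t=A_{t,1}\cup A_{t,2}$ of two sets, each
of which lies in a side.
\[
\begin{array}{c|l|l}
t&S_t&A_t\\\hline
1&23,\ 34&\{2,3\}\cup\{3,4\}\\
2&12,\ 23,\ 34&\{1,2\}\cup\{4\}\\
3&12,\ 23&\{1\}\cup\{3,4\}\\
4&51,\ 12,\ 23&\{5,1\}\cup\{3\}\\
5&\text{all sides}&\{3,4\}\cup\{4,5\}
\end{array}
\]
Let $A_{t,i}:=\emptyset$ for $3\leq i\leq k$. We define a scheme $B$ with $s=1$.
Its vertices are those of the pentagon and the tuples in $Q:=[k]^5$. For each
side $e$ it has the plain edge $e\cup Q$. For $t\in[5]$ and $i\in[k]$ it has the
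light edge
\[
  g_{t,i}\ :=\ A_{t,i}\cup\{q\in Q:q_t=i\}.
\]

Attach each plain edge to its side, and each $g_{t,i}$ to one side that contains
$A_{t,i}$. Follow the table, moving all edges attached to a side together. In
step $t$, the set \eqref{eq:flat} lies in
$A_t\cup Q=g_{t,1}\cup\dots\cup g_{t,k}$. So condition (i) of
Lemma~\ref{lem:blowup} holds.

Suppose that (ii) fails for $w=k$. In a tree decomposition witnessing this, keep
only the subtree of nodes whose bags contain $Q$, and delete $Q$ from these bags.
Because of the plain edges, this is a tree decomposition of the pentagon. A set
of light edges that covers $Q$ contains all of $g_{t,1},\dots,g_{t,k}$ for some
$t$; otherwise we could choose a missing index $q_t$ for each $t$ and obtain an
uncovered tuple. Hence each bag now lies in some $A_t$.

Contract tree edges until no bag is contained in an adjacent one. There are at
least two nodes, and thus two leaves. Each leaf has a vertex that lies in no
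other bag, so the leaf also contains both neighbours of that vertex. By the
table, the vertex is $3$ or $4$. Thus $3$ and $4$ lie only in two different
leaves, and no bag contains the side $34$. This is a contradiction, and
Lemma~\ref{lem:blowup} applies.
\end{proof}

\subsection{Two Levels of Wires}\label{sec:wires}

The second scheme is a long path of heavy edges with additional \emph{wires}. A
sweep can switch repeatedly between the two ends of a wire, whereas a tree
decomposition can switch only once. We will see that a decomposition needs an
extra heavy edge to get past a system of wires. We use two such systems at
different scales, which forces three heavy edges into one cover.

\begin{lemma}\label{lem:sets}
For every $m\geq0$ there is a number $\nu(m)$ with the following property. Let
$N=\nu(m)$, let $C_1,\dots,C_N$ be sets of at most $m$ integers, and let
$a_1<b_1\leq a_2<b_2\leq\dots\leq a_N<b_N$. Then
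$C_i\cap C_j\cap(a_i,b_j)=\emptyset$ for some $i<j$.
\end{lemma}

\begin{proof}
Let $\nu(0):=2$ and $\nu(m):=m(\nu(m-1)+1)+1$. The case $m=0$ is trivial. Let
$m\geq1$, and suppose that there is no such pair. For each $j\geq2$ choose an
element of $C_1\cap C_j$ that is less than $b_j$. Some element $c$ is chosen for
$\nu(m-1)+1$ indices $j_0<j_1<\cdots$. As $c<b_{j_0}\leq a_{j_1}$, the sets
$C_{j_r}\setminus\{c\}$ with $r\geq1$ contradict the statement for $m-1$.
\end{proof}

Let $k\geq5$, and put
\[
  s:=k-4,\qquad w:=3s-1,\qquad N:=\nu(2w),\qquad L:=3N,\qquad n:=9LN.
\]
The numbers in $[0,n]$ are \emph{positions}. For $t\in[n]$, \emph{step} $t$
\emph{touches} the positions $t-1$ and $t$, and it touches a set of positions if
it touches a member of the set. The \emph{blocks} are the intervals
$[iL,(i+1)L]$ for $0\leq i<9N$. The \emph{frames} are the blocks and the interval
$[0,n]$. Step $t$ \emph{belongs to} the frame $[p,q]$ if $p<t\leq q$. So each step
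belongs to exactly two frames.

A \emph{wire} of the frame $[p,q]$ is a partition $\omega=(Y_0,Y_1,Z_1,Z_0)$ of
$[p,q]$ in which $Y_0=[p,a]$ and $Z_0=[b,q]$ for some $p\leq a<b\leq q$. The sets
$Y_1$ and $Z_1$ form an arbitrary partition of $(a,b)$ and may be empty.

\begin{definition}\label{def:wires}
The scheme $B$ has vertices $v_0,\dots,v_n$, and two vertices
$y_\omega,z_\omega$ for every wire $\omega$ of every frame. Its edges are as
follows.
\begin{enumerate}[(1)]
\item For each wire $\omega$ there is a plain edge $\{y_\omega,z_\omega\}$.
\item For each step $t$ there is a heavy edge $h_t$. It contains $v_{t-1}$ and
$v_t$. For each wire $\omega$ of a frame to which $t$ belongs, it contains
$y_\omega$ if $t$ touches $Y_0$, and it contains $z_\omega$ if $t$ touches $Z_0$.
\item For each frame $I$ and each step $t$ belonging to $I$ there are two light
edges. The \emph{left} one consists of the $y_\omega$ for the wires $\omega$ of
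$I$ such that $t$ touches $Y_1$. The \emph{right} one consists of the $z_\omega$
for the wires $\omega$ of $I$ such that $t$ touches $Z_1$.
\end{enumerate}
A heavy or light edge is said to touch the positions that its step touches.
\end{definition}

For every wire $\omega$ of $[p,q]$ we have $v_p,y_\omega\in h_{p+1}$ and
$v_q,z_\omega\in h_q$.

\begin{lemma}\label{lem:wiresweep}
$B$ satisfies condition (i) of Lemma~\ref{lem:blowup}.
\end{lemma}

\begin{proof}
For $t\in[0,n]$ let $S_t$ consist of $h_1,\dots,h_t$ and, for each frame $[p,q]$,
\begin{itemize}
\item all its left edges, if $t>p$;
\item all its right edges, if $t\geq q$;
\item the plain edge of each of its wires for which $t\in Z_1\cup Z_0$ or $t>q$.
\end{itemize}
Then $S_0=\emptyset$ and $S_n=E(B)$. Let $U_t$ be the union of $h_t$ and the four
light edges of step $t$. It has weight at most $s+4=k$. If $t$ belongs to the
frame of $\omega$, then $U_t$ contains $y_\omega$ whenever $t$ touches
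$Y_0\cup Y_1$, and it contains $z_\omega$ whenever $t$ touches $Z_1\cup Z_0$.

We first show $\partial S_t\subseteq U_{t+1}$ for $t<n$. Among $v_0,\dots,v_n$,
only $v_t$ can lie in $\partial S_t$. Consider a wire $\omega$ of $[p,q]$ with
$Y_0=[p,a]$ and $Z_0=[b,q]$. Of the edges containing $y_\omega$ or $z_\omega$,
none is in $S_t$ if $t\leq p$, and all are in $S_t$ if $t\geq q$. So let $p<t<q$.
\begin{itemize}
\item If $t\in Z_1\cup Z_0$, then $t\geq a+1$, and all edges containing
$y_\omega$ are in $S_t$. Thus $y_\omega\notin\partial S_t$, while
$z_\omega\in U_{t+1}$.
\item If $t\in Y_0\cup Y_1$, then $t\leq b-1$, and no edge containing $z_\omega$
is in $S_t$. Thus $z_\omega\notin\partial S_t$, while $y_\omega\in U_{t+1}$.
\end{itemize}

It remains to see that the edges in $S_{t-1}\triangle S_t$ lie in $U_t$. This is
clear for $h_t$. Left edges change when $t=p+1$ and right edges change when
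$t=q$, and at these times they lie in $h_t$. A plain edge changes only if $t$
belongs to its frame and touches both $Y_0\cup Y_1$ and $Z_1\cup Z_0$. Then both
its vertices are in $U_t$.
\end{proof}

\begin{lemma}\label{lem:wirewidth}
Every tree decomposition of $B$ has a bag of weight greater than $w$.
\end{lemma}

\begin{proof}
Suppose that $(T,\bag)$ is a counterexample. For each node $u$ fix a cover $W_u$
of $\bag(u)$ of weight at most $w=3s-1$. It has at most two heavy edges and at
most $w$ light edges. If $v_i\in\bag(u)$, then $W_u$ has a heavy edge touching
$i$.

Let $T[a,b]$ be the union of $T_{v_a},\dots,T_{v_b}$. Consecutive ones among
these subtrees intersect. So $T[a,b]$ is a subtree, and
\begin{equation}\label{eq:share}
  \text{adjacent nodes of $T[a,b]$ have some $v_i$ with $i\in[a,b]$ in both bags.}
\end{equation}
Indeed, otherwise $T_{v_a},\dots,T_{v_b}$ would all lie on the same side of the
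tree edge between the two nodes.

For $p\leq a<b\leq q$, we say that a node $u$ \emph{cuts} the frame $[p,q]$ at
$(a,b)$ if $T[p,a]$ and $T[b,q]$ lie in different components of $T-u$, and no
heavy edge in $W_u$ touches $[p,a]\cup[b,q]$.

\claim{1} No frame is cut by nodes $u_1,\dots,u_N$ at
$(a_1,b_1),\dots,(a_N,b_N)$ with $a_1<b_1\leq a_2<\dots\leq a_N<b_N$.

\claimproof{1}
Suppose that $[p,q]$ is cut in this way. Let $C_i$ be the set of positions
touched by the light edges in $W_{u_i}$, so that $|C_i|\leq2w$. By
Lemma~\ref{lem:sets} there are $i<j$ with $C_i\cap C_j\cap(a_i,b_j)=\emptyset$.
Consider the wire $\omega$ of $[p,q]$ given by
\[
  Y_0:=[p,a_i],\quad Y_1:=(a_i,b_j)\setminus C_i,\quad
  Z_1:=(a_i,b_j)\cap C_i,\quad Z_0:=[b_j,q].
\]
No heavy edge in $W_{u_i}$ touches $Y_0$, and no light one touches $Y_1$. Hence
$y_\omega\notin\bag(u_i)$. Likewise $z_\omega\notin\bag(u_j)$, since $Z_1$ is
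disjoint from $C_j$. As $y_\omega$ shares an edge with $v_p$, the subtree
$T_{y_\omega}$ lies in the component $A$ of $T-u_i$ that contains $T_{v_p}$.
Similarly, $T_{z_\omega}$ lies in the component $A'$ of $T-u_j$ that contains
$T_{v_q}$.

Both $u_i$ and $u_j$ lie on the path from $T_{v_p}$ to $T_{v_q}$. If $u_j$ were
equal to $u_i$ or came before it, then $A$ would contain the component of $T-u_j$
in which $T[p,a_j]$ lies. This is impossible, because $b_i\leq a_j$ and
$T_{v_{b_i}}$ avoids $A$. So $u_i$ comes strictly before $u_j$, and $A$ and $A'$
are disjoint. But then no bag contains the edge $\{y_\omega,z_\omega\}$.
\claimqed{1}

\claim{2} Let $[p,q]$ be a block contained in $[p',q']$, and let $P$ be a path
from a node of $T_{v_{p'}}$ to a node of $T_{v_{q'}}$. Then for some node $u$ of
$P$, the set $W_u$ has two heavy edges that touch $[p',q']$.

\claimproof{2}
Suppose not. Since $P$ lies in $T[p',q']$, for each node $u$ of $P$ exactly one
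heavy edge $h_{t(u)}\in W_u$ touches $[p',q']$. By \eqref{eq:share}, $t(u)$
changes by at most $1$ between adjacent nodes. It is at most $p+1$ at the first
node and at least $q$ at the last. So each $t\in[p+2,q-1]$ equals $t(u)$ for some
$u$ on $P$.

No heavy edge in this $W_u$ touches $[p',t-2]\cup[t+1,q']$. Hence $T[p',t-2]$ and
$T[t+1,q']$ avoid $u$. They contain the two ends of $P$, so they lie in different
components of $T-u$. Thus $u$ cuts $[p,q]$ at $(t-2,t+1)$. Taking $t=p+3i-1$ for
$i\in[N]$ contradicts Claim~1.
\claimqed{2}

\claim{3} If a bag contains $v_a$ and $v_b$, then $|b-a|<4L$.

\claimproof{3}
Suppose that $v_a,v_b\in\bag(u)$ and $b-a\geq4L$. Then $[a,b]$ contains three
consecutive blocks. Let $m$ be a position in the interior of the middle one. Let
$P$ be the path from $u$ to the nearest node $u'$ of $T_{v_m}$. The subtrees
$T[a,m-1]$ and $T[m+1,b]$ contain $u$ and meet $T_{v_m}$, so both contain $P$. In
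particular, $\bag(u')$ contains $v_\alpha,v_m,v_\gamma$ for some
$\alpha<m<\gamma$. Two of these lie in the same heavy edge, so $\alpha=m-1$ or
$\gamma=m+1$.

Assume $\alpha=m-1$; the other case is symmetric. Apply Claim~2 to the first of
the three blocks, the interval $[a,m-1]$ and the path $P$. We get a node of $P$
whose cover has two heavy edges touching $[a,m-1]$. This node is in $T[m+1,b]$,
so its cover also has a heavy edge touching $[m+1,b]$. No step touches both
intervals. Hence the cover has three heavy edges, a contradiction.
\claimqed{3}

Now fix a path $P$ from a node of $T_{v_0}$ to a node of $T_{v_n}$. Let $i\in[N]$,
and put
\[
  a_i:=9(i-1)L,\qquad b_i:=9iL,\qquad [p,q]:=[a_i+4L,\ b_i-4L].
\]
Note that $[p,q]$ is a block. Consider the last node of $P$ that lies in
$T[0,p]$. By Claim~3 it is not the end of $P$, and by \eqref{eq:share} it shares
with its successor some $v_j$, where necessarily $j>p$. By Claim~3 again, its bag
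contains some $v_{p'}$ with $a_i+2\leq p'\leq p$. Symmetrically, some node of $P$
contains a $v_{q'}$ with $q\leq q'\leq b_i-2$.

Claim~2, applied to the subpath between these two nodes, gives a node $u_i$ of
$P$ such that $W_{u_i}$ has two heavy edges touching $[p',q']$. These are all its
heavy edges, and they touch only positions in $(a_i,b_i)$. So $T[0,a_i]$ and
$T[b_i,n]$ avoid $u_i$, and they contain the two ends of $P$. Hence $u_i$ cuts the
frame $[0,n]$ at $(a_i,b_i)$. As this holds for every $i\in[N]$, it contradicts
Claim~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $k\geq5$, Lemmas~\ref{lem:blowup}, \ref{lem:wiresweep}
and~\ref{lem:wirewidth} give a simple hypergraph with a flat $k$-sweep and width
at least $3s=3k-12$. When $k+1>3k-12$, we use Lemma~\ref{lem:pentagon} instead.
\end{proof}

\section{An Upper Bound for $\CL_k$}\label{sec:upper}

\begin{theorem}\label{thm:upper}
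$\CL_k\subseteq\GHW_{3k-1}$ for all $k\geq1$, and $\CL_1\subseteq\GHW_1$.
\end{theorem}

We use a hypergraph version of the havens of Seymour and Thomas \cite{ST}. For
$X\subseteq V(F)$, the \emph{$X$-components} of $F$ are the classes of the finest
equivalence relation on $E(F)$ in which any two edges that share a vertex outside
$X$ are equivalent. If $X\subseteq X'$, each $X'$-component lies in an
$X$-component.

\begin{definition}
A \emph{$k$-haven} of $F$ assigns to each $k$-covered set $X$ an $X$-component
$\beta(X)$, such that $V(\beta(X))\not\subseteq X$, and such that
$\beta(X')\subseteq\beta(X)$ whenever $X\subseteq X'$.
\end{definition}

Theorem~\ref{thm:upper} is the combination of the next two lemmas.

\begin{lemma}\label{lem:cfi}
If $F$ has a $k$-haven, then $F\notin\CL_k$.
\end{lemma}

\begin{proof}
Let $\beta$ be a $k$-haven, and fix $e_0\in\beta(\emptyset)$. For $v\in V(F)$ let
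$D_v$ be the vector space of all maps from the set of edges containing $v$ to
$\mathbb F_2$ whose values sum to $0$. An \emph{assignment on $X$} is a tuple
$a\in\prod_{v\in X}D_v$. For $c\in\mathbb F_2$, the \emph{$c$-equation} of an edge
$e$ is
\[
  \sum_{v\in e}a_v(e)\ =\ \begin{cases}c&\text{if }e=e_0,\\0&\text{otherwise.}\end{cases}
\]
The hypergraph $H_c$ has an edge $(e,a)$ for each $e\in E(F)$ and each assignment
$a$ on $e$ that satisfies the $c$-equation of $e$. The vertices of this edge are
the pairs $(v,a_v)$ with $v\in e$.

Projection to the first coordinate is a hypergraph homomorphism $H_c\to F$. So
each homomorphism $G\to H_c$ projects to a homomorphism $\psi:G\to F$, and we call
it a \emph{lift} of $\psi$. For either notion of homomorphism, a lift of $\psi$
amounts to a choice of
\begin{itemize}
\item an element $a_y\in D_{\psi_V(y)}$ for each $y\in V(G)$, and
\item an assignment $b^g$ on $\psi_E(g)$ satisfying the $c$-equation of
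$\psi_E(g)$, for each $g\in E(G)$,
\end{itemize}
such that $b^g_{\psi_V(y)}=a_y$ whenever $y\in g$. This is a system of linear
equations in which only the right-hand side depends on $c$, and for $c=0$ it is
homogeneous. Thus $\psi$ has at least one lift to $H_0$, and it has either the
same number of lifts to $H_1$ or none.

The identity of $F$ has no lift to $H_1$, because the $1$-equations of all edges
sum to $0=1$. Hence $\hom(F,H_0)>\hom(F,H_1)$. By Theorem~\ref{thm:SS} it remains
to show that every $\psi:G\to F$ with $G\in\GHW_k$ has a lift to $H_1$. From now
on, all equations are $1$-equations.

Let $\mathcal S_e$ be the set of assignments on $V(F)$ that violate the equation
of $e$ and no other. The zero assignment is in $\mathcal S_{e_0}$. If two distinct
edges $e,e'$ share a vertex $v\notin X$, then changing $a_v(e)$ and $a_v(e')$ is a
bijection from $\mathcal S_e$ to $\mathcal S_{e'}$ that does not affect $X$. So for
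$k$-covered $X$, the set $\mathcal R(X)$ of restrictions to $X$ of members of
$\mathcal S_e$ is the same for all $e\in\beta(X)$. It has the following
properties.
\begin{enumerate}[(R1)]
\item $\mathcal R(\emptyset)$ is non-empty, because $e_0\in\beta(\emptyset)$.
\item If $X\subseteq X'$, then $\mathcal R(X)$ is the set of restrictions to $X$
of members of $\mathcal R(X')$. To see this, use an edge
$e\in\beta(X')\subseteq\beta(X)$ for both sets.
\item If $X$ is the vertex set of an edge $e$, then all members of $\mathcal R(X)$
satisfy the equation of $e$. Indeed, $\{e\}$ is an $X$-component without a vertex
outside $X$, so $e\notin\beta(X)$.
\end{enumerate}

Take a rooted tree decomposition of $G$ with $k$-covered bags. The image of each
bag under $\psi_V$ is $k$-covered in $F$. By (R1) and (R2) we can choose, from the
root downwards, assignments $a^u\in\mathcal R(\psi_V(\bag(u)))$ such that $a^u$ and
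$a^{u'}$ agree on $\psi_V(\bag(u)\cap\bag(u'))$ for adjacent $u,u'$. For
$y\in V(G)$ let $a_y:=a^u_{\psi_V(y)}$, where $u$ is any node of $T_y$. This does
not depend on $u$, since $T_y$ is connected. For an edge $g\subseteq\bag(u)$, use
(R2) to restrict $a^u$ to $\psi_V(g)$ and then to extend it to some
$b^g\in\mathcal R(\psi_E(g))$. By (R3), these choices form a lift.
\end{proof}

\begin{lemma}\label{lem:decomp}
If $F$ has no $k$-haven, then $\ghw(F)\leq3k-1$. For $k=1$ we even have
$\ghw(F)=1$.
\end{lemma}

\begin{proof}
Let $w:=3k-1$ if $k\geq2$, and $w:=1$ if $k=1$. We prove the following by
induction on $|R|$. If $R\subseteq E(F)$ and $\partial R$ is $(2k-1)$-covered, then
the hypergraph $(V(R),R)$ has a tree decomposition whose bags are $w$-covered in
$F$ and whose root bag contains $\partial R$. The lemma is the case $R=E(F)$.

For $|R|\leq1$ one bag suffices, so let $|R|\geq2$. Let $X$ be $k$-covered. For an
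$X$-component $C$ put
\[
  U(X,C)\ :=\ (\partial R\cap V(C))\setminus X,
\]
and call $C$ \emph{big} if $U(X,C)$ is not $(k-1)$-covered. Fix a cover $W$ of
$\partial R$ by at most $2k-1$ edges. Every edge containing a vertex of $U(X,C)$
is in $C$, so $W\cap C$ covers $U(X,C)$. Hence at most one $X$-component is big.
Moreover, a big component meets $R$, because every vertex of $\partial R$ lies in
an edge of $R$.

\claim{1} For some $k$-covered $X$, no $X$-component is big and no $X$-component
contains $R$.

\claimproof{1}
Otherwise, each $k$-covered $X$ has a component $\beta(X)$ that is big or contains
$R$, and by the above this component is unique. It has a vertex outside $X$,
because it is big or has at least two edges. Let $X\subseteq X'$, and let $C$ be
the $X$-component containing $\beta(X')$. If $\beta(X')$ is big, then so is $C$. If
$\beta(X')$ contains $R$, then so does $C$. In both cases $C=\beta(X)$. So $\beta$
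is a $k$-haven, contrary to our assumption.
\claimqed{1}

Take $X$ as in Claim~1. Let $C_1,\dots,C_r$ be the $X$-components that meet $R$,
and put $R_j:=R\cap C_j$, a proper subset of $R$. A vertex of
$\partial R_j\setminus X$ lies in an edge of $R_j$ and in an edge of
$C_j\setminus R$. Therefore
\[
  \partial R_j\ \subseteq\ X\cup U(X,C_j),
\]
and this set is $(2k-1)$-covered. The induction hypothesis gives a decomposition
for each $R_j$. Attach their roots to a new root with bag
$\partial R_1\cup\dots\cup\partial R_r$. If a vertex of $V(R_j)$ lies in the new bag
or in another $V(R_{j'})$, then it lies in $\partial R_j$. So we obtain a tree
decomposition.

The new bag contains $\partial R$ and lies in $X\cup\partial R$, so it is
$(3k-1)$-covered. If $k=1$, all the sets $U(X,C)$ are empty. Then
$\partial R\subseteq X$, and the new bag is $1$-covered.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

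Theorems~\ref{thm:SS}, \ref{thm:count}, \ref{thm:lower} and~\ref{thm:upper},
together with Lemmas~\ref{lem:ghwsw} and~\ref{lem:flat}, give our main result.

\begin{theorem}[Main Theorem]\label{thm:main}
The following hold both for hypergraph homomorphisms and for incidence
homomorphisms.
\begin{enumerate}[(a)]
\item For all $k\geq1$ and all hypergraphs $H,H'$,
\[
  H\equiv_{\GC^k}H'\quad\iff\quad\HOM_{\SW_k}(H)=\HOM_{\SW_k}(H').
\]
\item $\GHW_1=\SW_1=\CL_1$. For every $k\geq2$ we have
$\GHW_k\subsetneq\SW_k\subseteq\CL_k$ and
\[
  \max\{k+1,\,3k-12\}\ \leq\ \max_{F\in\SW_k}\ghw(F)\ \leq\
  \max_{F\in\CL_k}\ghw(F)\ \leq\ 3k-1 .
\]
\item $\GHW_k$ is homomorphism distinguishing closed if, and only if, $k=1$.
\end{enumerate}
\end{theorem}

Our proofs also have a consequence for the robber and marshals game \cite{GLS}.
In this game, $k$ marshals occupy edges and a visible robber occupies a vertex.
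While the marshals move from edges with union $X$ to edges with union $X'$, the
robber may run along any path that avoids $X\cap X'$. She is caught if she ends in
$X'$. The \emph{marshal width} $\mw(F)$ is the least $k\geq1$ for which the
marshals can force a capture, without any monotonicity requirement. It is shown in
\cite{AGG} that $\ghw(F)$, and even the hypertree width of $F$, is at most
$3\mw(F)+1$.

\begin{corollary}
Every hypergraph $F$ satisfies $\ghw(F)\leq3\mw(F)-1$. For every $k\geq2$ there is
a hypergraph $F$ with $\mw(F)\leq k$ and $\ghw(F)\geq3k-12$. So the factor $3$ is
optimal, both for generalised hypertree width and for hypertree width.
\end{corollary}

\begin{proof}
Given a $k$-haven $\beta$, the robber evades $k$ marshals by staying in
$V(\beta(X))\setminus X$. She can do so because $\beta(X)$ and $\beta(X')$ both lie
in $\beta(X\cap X')$. So the first statement follows from Lemma~\ref{lem:decomp}.

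Given a flat $k$-sweep, let the marshals occupy a cover of the set $X_t$ from
\eqref{eq:flat} in round $t$. We claim that a robber who is not caught is outside
$V(S_t)$ after round $t$. This holds for $t=0$. During round $t$ she cannot enter
$V(S_{t-1})$, because $\partial S_{t-1}$ lies in $X_t$ and, if $t\geq2$, in
$X_{t-1}$. Also $V(S_t)\subseteq V(S_{t-1})\cup X_t$, which proves the claim. As
$V(S_m)=V(F)$, she is caught. The second statement now follows from
Theorem~\ref{thm:lower}, and the last one from the fact that hypertree width is at
least $\ghw$.
\end{proof}

Several questions remain. For $k\geq2$ we have only placed $\CL_k$ between $\SW_k$
and the class of hypergraphs without a $k$-haven. Is there an exact combinatorial
description of $\CL_k$, and is membership in it decidable? What is the exact
maximum width in $\CL_k$? For $k=2$ it is $3$, $4$ or $5$. Finally, our examples
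have large edges. How much width can be gained if the size of edges is bounded, and
in particular for graphs?

\end{document}
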